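\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[]{The logarithm in the Marcinkiewicz-type discretization of $L^p$-norms, $p>2$, cannot be removed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $p>2$ and let an $N$-dimensional space of functions satisfy the
Nikolskii-type inequality $\|f\|_\infty\le MN^{1/p}\|f\|_p$. It is known that
$O(N\log N)$ random points discretize the $L^p$-norm on such a space. We show
that $N\log N\,2^{-O(\log^*N)}$ points may be necessary, even if the points and
nonnegative weights are chosen freely and any fixed distortion is allowed.
Here $\log^*$ is the iterated logarithm. Thus the linear bound, valid for
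$p\le2$, fails for every $p>2$, and the optimal number of points is determined
up to a factor $2^{O(\log^*N)}$. For the more general problem on $p$-convex
bodies we obtain a lower bound that matches the known upper bound up to a
constant.
\end{abstract}

\section{Introduction}

Let $\mu$ be a Borel probability measure on a compact set $\Omega$, and let $L$
be an $N$-dimensional space of real continuous functions on $\Omega$.
Given $\varepsilon\in(0,1)$, we ask how many points $X_1,\ldots,X_m\in\Omega$,
with weights $\lambda_1,\ldots,\lambda_m\ge0$, are needed to have
\begin{equation}\label{discr}
(1-\varepsilon)\|f\|_p^p\le\sum_{j=1}^m\lambda_j|f(X_j)|^p
\le(1+\varepsilon)\|f\|_p^p\quad\forall f\in L.
\end{equation}
Here $\|\cdot\|_p$ is the norm of $L^p(\mu)$. The equal-weight problem is the
case $\lambda_j=1/m$. The usual hypothesis (see the survey \cite{DKT}) is the
$(\infty,q)$ Nikolskii-type inequality
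\begin{equation}\label{nik}
\|f\|_\infty:=\sup_{x\in\Omega}|f(x)|\le MN^{1/q}\|f\|_q\quad\forall f\in L.
\end{equation}

E.~Kosov \cite[Theorem A]{Kos} proved that, for $p>1$ and $q=\max\{p,2\}$,
this hypothesis gives \eqref{discr} with equal weights and
$m=O(N[\log N]^{\max\{p,2\}})$. For $p\le2$ the logarithm has since been
removed: F.~Dai and E.~Kosov \cite[Theorem 1.1]{DK1} obtained $m=O(N)$. For
$p=2$ a linear bound had been deduced in \cite{LT} from the theorem of
A.~Marcus, D.~Spielman and N.~Srivastava \cite{MSS}.

For $p>2$ the exponent of the logarithm was lowered to $\min\{p,3\}$ in
\cite{DT}. The best known result is due to F.~Dai, E.~Kosov and N.~Murasko
\cite[Corollary 1.3]{DKM}: if $H\ge N$ and $\|f\|_\infty^p\le H\|f\|_p^p$ on $L$, then
\begin{equation}\label{upper}
m\ge C(p)H\bigl(\varepsilon^{-p}+\varepsilon^{-2}\log 2N\bigr)
\end{equation}
independent random points give \eqref{discr}, with equal weights, with positive
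probability. Under \eqref{nik} with $q\le p$ one may take $H=M^pN^{p/q}$.

Example 4.2 of \cite{DKM} shows that, for $\varepsilon\ge N^{-1/p}$, the term
$\varepsilon^{-p}$ is needed for any choice of points. The logarithmic term is
shown there to be needed only for \emph{random} points. This says little about
the best points, since random points lose a logarithm for $p=2$ as well.
Moreover, under \eqref{nik} with $q=2$ the logarithm can be removed for every
$p>2$: $O(N^{p/2})$ points suffice by \cite[Theorem 1.1]{DK2}. It is therefore
natural to expect that $O(N)$ points suffice when $q=p>2$, which is the
remaining case of Kosov's theorem. To our knowledge, no superlinear lower bound
has been known in this case for fixed $M$ and $\varepsilon$.

We show that this expectation is false. Let $\log^*N$ be the number of times
that $\log_2$ must be applied to $N$ to reach a number not exceeding $1$.

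\medskip
{\bf Theorem A.} {\it Let $2<q\le p<\infty$, $M>1$ and $\varepsilon_0\in(0,1)$.
There is a constant $C:=C(p,q,M,\varepsilon_0)>1$ with the following property.
For every sufficiently large $N$ and every
$\varepsilon\in[(\log N)^{-1/(p-2)},\varepsilon_0]$ there are a finite
probability space and an $N$-dimensional space $L$ of functions on it such that
\eqref{nik} holds and \eqref{discr} is possible only if
$$
m\ge C^{-\log^*N}\,\varepsilon^{-2}N^{p/q}\log N.
$$}

The stated range of $\varepsilon$ is the one in which the logarithmic term of
\eqref{upper} dominates. Rescaling the weights turns any two positive constants
in \eqref{discr} into $1\pm\varepsilon$, so the theorem covers every fixed
distortion.

Let $m(N)$ be the least number of points that suffices for all $N$-dimensional
spaces satisfying \eqref{nik}, with $2<q\le p$, $M>1$ and $\varepsilon$ fixed.
Theorem A and \eqref{upper} give, for both equal and arbitrary nonnegative weights,
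\begin{equation}\label{two-sided}
C^{-\log^*N}N^{p/q}\log N\le m(N)\le CN^{p/q}\log N
\end{equation}
for large $N$. The factor $C^{\log^*N}$ grows more slowly than any fixed iterate
of the logarithm. For $q=p$ it follows that the optimal exponent of the
logarithm in Kosov's theorem is exactly $1$, and that even
$N\log N/\log\log\log N$ points are not enough. Also, the theorem of \cite{DK2}
for $q=2$ has no analogue for any $q\in(2,p]$.

We have not been able to close the gap $C^{\log^*N}$ in \eqref{two-sided}.
We can close it in the more general setting in which the upper bounds are
proved, that of $p$-convex norms (see \cite[Corollary 4.7]{Kos}). A norm is
$p$-convex with constant $\zeta>0$ if
$\|\frac{f+g}2\|\le\max\{\|f\|,\|g\|\}-\zeta\|f-g\|^p$ on its unit ball.
Suppose that such a norm on $L$ satisfies
\begin{equation}\label{conv-hyp}
\|f\|_p\le\|f\|,\qquad \|f\|_\infty^p\le H\|f\|^p\quad\forall f\in L.
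\end{equation}
By \cite[Theorem 1.1]{DKM}, the number of points in \eqref{upper}, with $C(p,\zeta)$
in place of $C(p)$, suffices for the equal-weight estimate
\begin{equation}\label{conv-discr}
\Bigl|\sum_{j=1}^m\lambda_j|f(X_j)|^p-\|f\|_p^p\Bigr|\le\varepsilon\|f\|^p
\quad\forall f\in L.
\end{equation}

{\bf Theorem B.} {\it Let $p>2$ and $\varepsilon_0\in(0,1)$. There is a constant
$c:=c(p,\varepsilon_0)>0$ with the following property. For every sufficiently
large $H$ and every $\varepsilon\in[(\log H)^{-1/(p-2)},\varepsilon_0]$ there
are a finite probability space, a space $L$ of functions on it of dimension at
most $H^2$, and a norm on $L$ that is $p$-convex with constant $2^{-p}/p$, such
that \eqref{conv-hyp} holds and \eqref{conv-discr} with nonnegative weights is
possible only if
$$
m\ge c\,\varepsilon^{-2}H\log H.
$$}

So in this setting the best points are no better than random ones, up to a
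constant. In particular, an improvement of the upper bound in \eqref{two-sided}
by an unbounded factor would have to use more about $L^p$ than its $p$-convexity.

Both examples come from a family of $s$-element subsets of a finite set $U$.
If very many of these sets pass through each point and their overlaps are
small, then a random measure on $U$ cannot be approximated on all of them by a
measure with small support. To make their indicators approximately belong to a
space satisfying \eqref{nik}, we need the incidence matrix to factor through
$\ell_q$ with a small constant. We obtain such a factorization, for $q>2$, from
an identity for the rank of a matrix over $\F_2$.

Several of the tools are borrowed. The overlap condition and its use through a
second moment are modelled on the spread lemma (see \cite{MNSZ}).
Lemma \ref{L-compress} is a variant of Maurey's empirical method \cite{Pis2}.
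Test functions whose moduli agree outside a prescribed set also appear in
\cite[Example 4.2]{DKM}. The norm in Theorem B is built from one of Pisier's
$\vartheta$-Hilbertian spaces \cite{Pis1}, and the Frobenius twists in Appendix A
are suggested by the work of H.~Randriambololona \cite{Ran} on products of codes.

Section 2 contains the definitions and the factorization lemmas. In Section 3 we
prove a conditional lower bound for set systems. Theorems A and B are deduced
from it in Sections 4 and 5. Appendix A contains the algebraic construction
used for Theorem B.

Throughout, $c$ and $C$ are positive constants that may change from line to line.
We write $\|\cdot\|_{\ell_q}$ for the unnormalized norm of a vector, $q':=q/(q-1)$,
and $v(A):=\sum_{u\in A}v(u)$ for a function $v$ on a finite set.

\section{Set systems, factorization and auxiliary lemmas}

An \emph{$s$-uniform system} $(U,E)$ is a finite set $U$ with a family $E$ of
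$s$-element subsets, called edges, such that all points lie in the same number
$\Delta\ge1$ of edges. Its incidence matrix is $(\one_e(u))_{u\in U,e\in E}$.

\begin{definition}
Let $\theta\in(0,1]$. An $s$-uniform system is \emph{$\theta$-spread} if
$$
\frac1{\Delta^2}\sum_{e,e'\ni u}(1+\theta^2)^{|e\cap e'|-1}\le1+s^{-4}
\quad\forall u\in U.
$$
\end{definition}

\begin{definition}
Let $B(K)$ be the number of distinct rows of a real matrix $K$. For $r>2$ put
$$
\nu_r(K):=\inf\Bigl\{\sum_iB(K_i)^{1/r}\max_{u,e}|K_i(u,e)|\colon K=\sum_iK_i\Bigr\},
$$
where the infimum is over finite decompositions.
\end{definition}

Clearly $\nu_r$ is a norm and $\nu_r(K\otimes K')\le\nu_r(K)\nu_r(K')$.

For integers $k,n\ge1$ let $U_{k,n}:=\F_2^k\times\F_2^{k\times n}$, and let
$E_{k,n}$ consist of the sets
$$
e_{a,b}:=\{(x,\,b+xa^{T})\colon x\in\F_2^k\},\qquad a\in\F_2^n,\ b\in\F_2^{k\times n}.
$$
This system is $2^k$-uniform with $\Delta=2^n$. We have $|U_{k,n}|=2^{k(n+1)}$
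and $|E_{k,n}|\le|U_{k,n}|^2$. Two distinct edges share at most one point,
because $x(a-a')^T=b'-b$ has at most one solution $x$ when $(a,b)\ne(a',b')$.

\begin{lemma}\label{L-rank}
For every $r>2$ there is a constant $C(r)\ge1$ such that the incidence matrix
$K$ of $(U_{k,n},E_{k,n})$ satisfies $\nu_r(K)\le C(r)$ for all $k,n$.
\end{lemma}

\begin{proof}
For $u=(x,y)$ and $e=e_{a,b}$ put $z:=y-b-xa^T$, and let $\rho$ be the rank of
$z$. Then $u\in e$ if and only if $\rho=0$. For $1\le t\le k$ let
$P\in\F_2^{t\times k}$ and $P'\in\F_2^{n\times t}$ be independent uniformly
random matrices, and put
$$
D_t(u,e):=\one\{PzP'\text{ is invertible}\},\qquad D_0:=1.
$$
Since $PzP'=PyP'-PbP'-(Px)(a^TP')$, the row $u$ of $D_t$ depends only on the
pair $(Px,PyP')$. Hence $B(D_t)\le2^{t+t^2}$.

Let $\pi_t:=\prod_{j=1}^t(1-2^{-j})\ge1/4$. The rows of $Pz$ are independent and
uniformly distributed in the row space of $z$. They are therefore linearly
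independent with probability $\prod_{j=0}^{t-1}(1-2^{j-\rho})$, which is zero
for $t>\rho$. If they are linearly independent, then $PzP'$ is a uniformly
random $t\times t$ matrix, and it is invertible with probability $\pi_t$. In
terms of Gaussian binomial coefficients with base $1/2$,
$$
\mathbb{E}D_t(u,e)=\pi_t^2\binom{\rho}{t}_{1/2}.
$$
The Gauss binomial theorem gives
$$
\sum_{t=0}^\rho(-1)^t2^{-t(t-1)/2}\binom{\rho}{t}_{1/2}
=\prod_{j=0}^{\rho-1}(1-2^{-j})=\one\{\rho=0\}.
$$
Thus $K=\sum_{t=0}^k(-1)^t2^{-t(t-1)/2}\pi_t^{-2}\,\mathbb{E}D_t$, and
$$
\nu_r(K)\le16\sum_{t=0}^\infty2^{(t^2+t)/r-t(t-1)/2}.
$$
The series converges because $r>2$.
\end{proof}

The next lemma turns a bound on $\nu_r$ into an approximate factorization in a
prescribed dimension.

\begin{lemma}\label{L-compress}
Let $2<r<q<\infty$, let $n\ge1$ be an integer, and let $K$ be a matrix on
$U\times E$ with $\nu_r(K)<\kappa$. There are vectors $a_u,x_e\in\mathbb{R}^n$ such
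that, for all $u\in U$ and $e\in E$,
$$
\|a_u\|_{\ell_{q'}}\le1,\qquad\|x_e\|_{\ell_\infty}\le4\kappa n^{-1/q},
$$
$$
|\langle a_u,x_e\rangle-K(u,e)|\le C\kappa n^{-1/r}\log(2|U||E|).
$$
\end{lemma}

\begin{proof}
We may assume that $\kappa=1$. Write $K=\sum_i\alpha_iK_i$, where $\alpha_i>0$,
$\sum_i\alpha_i\le1$, and the entries of $K_i$ are at most $B_i^{-1/r}$ in
absolute value, with $B_i:=B(K_i)$. Put $n_0:=n/4$. We discard the terms with
$B_i>n_0$, which changes each entry by at most $n_0^{-1/r}$. After splitting the
remaining terms into equal copies, we may assume that
$\rho_i:=\alpha_in_0/B_i\le1$.

Let $\xi_i\in\{0,1\}$ be independent with means $\rho_i$, and put
$$
\widetilde K:=\sum_i\xi_i\frac{B_i}{n_0}K_i,\qquad\text{so that}\quad
\mathbb{E}\widetilde K=\sum_i\alpha_iK_i.
$$
For a fixed entry, each summand is bounded by
$B_i^{1-1/r}/n_0\le n_0^{-1/r}$. The sum of the variances is at most
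$$
\sum_i\alpha_iB_i^{1-2/r}/n_0\le n_0^{-2/r}.
$$
By Bernstein's inequality and the union bound, with probability at least $1/2$
all entries of $\widetilde K-\mathbb{E}\widetilde K$ are at most
$Cn^{-1/r}\log(2|U||E|)$ in absolute value. By Markov's inequality,
$\sum_i\xi_iB_i\le n$ with probability at least $3/4$. Fix an outcome with both
properties.

We index coordinates by the pairs $(i,v)$, where $\xi_i=1$ and $v$ is one of
the distinct rows of $K_i$. There are at most $n$ such pairs, and we set any
remaining coordinates equal to zero. Define
$$
a_u(i,v):=(B_i/n)^{1/q'}\,\one\{K_i(u,\cdot)=v\},\qquad
x_e(i,v):=4(B_i/n)^{1/q}v(e).
$$
Then $\langle a_u,x_e\rangle=\widetilde K(u,e)$ and
$\|a_u\|_{\ell_{q'}}^{q'}=\sum_i\xi_iB_i/n\le1$. Finally,
$|x_e(i,v)|\le4n^{-1/q}B_i^{1/q-1/r}\le4n^{-1/q}$.
\end{proof}

We also use the following standard consequence of the bounded differences
inequality \cite{McD}. If $\mathcal{G}\subset\{-1,1\}^U$ has uniform measure at
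least $1/2$, then a uniformly random $\chi\in\{-1,1\}^U$ satisfies
\begin{equation}\label{conc}
\mathbb{P}\bigl(\operatorname{dist}(\chi,\mathcal{G})>\delta|U|\bigr)\le2e^{-\delta^2|U|}
\quad\forall\delta>0,
\end{equation}
where $\operatorname{dist}$ is the Hamming distance.

\section{A lower bound under the spread assumption}

\begin{theorem}\label{T-spread}
Let $\varepsilon_0\in(0,1)$ and $\delta:=(1-\varepsilon_0)/25$. There are
constants $c,s_0>0$, depending only on $\varepsilon_0$, with the following property.
Let $\varepsilon\in(0,\varepsilon_0]$, let $\theta:=\varepsilon/\varepsilon_0$,
and let $(U,E)$ be a $\theta$-spread $s$-uniform system with $\theta s\ge s_0$.
Then there is a set $V\subset U$ such that every function
$w\colon U\to[0,\infty)$ satisfying
\begin{equation}\label{approx}
\bigl|w(e)-|e\cap V|\bigr|\le\varepsilon\bigl(|e\cap V|+\delta s\bigr)
\quad\forall e\in E
\end{equation}
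is nonzero at more than $c|U|$ points.
\end{theorem}

\begin{proof}
For each possible support $S$ we construct many pairs of nonnegative weights on
the edges that no function supported in $S$ can distinguish. We then choose $V$
so that, for every $S$, it distinguishes one of these pairs.

\emph{Step 1: weights on the edges.} Fix $S\subset U$. For $\chi\in\{-1,1\}^U$
put $\widetilde\chi:=\chi\one_{U\setminus S}$ and
$$
\sigma^\pm(e):=\prod_{v\in e}\bigl(1\pm\theta\widetilde\chi(v)\bigr)\ge0,\qquad
d^\pm(u):=\frac1\Delta\sum_{e\ni u}\sigma^\pm(e).
$$
Then $d^\pm(u)=(1\pm\theta\widetilde\chi(u))Y^\pm(u)$, where $Y^\pm(u)$ is the
same average with the factor $v=u$ omitted. If $\chi$ is uniformly random, then
$\mathbb{E}Y^\pm(u)=1$ and
$$
\mathbb{E}Y^\pm(u)^2=\frac1{\Delta^2}\sum_{e,e'\ni u}
(1+\theta^2)^{|(e\cap e')\setminus(S\cup\{u\})|}\le1+s^{-4}.
$$
Hence $r^\pm:=d^\pm-(1\pm\theta\widetilde\chi)$ satisfies
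$\mathbb{E}|r^\pm(u)|\le2s^{-2}$. By Markov's inequality, the set
$\mathcal{G}_S$ of those $\chi$ for which
\begin{equation}\label{good}
\|r^+\|_{\ell_1}+\|r^-\|_{\ell_1}\le8|U|s^{-2}
\end{equation}
has measure at least $1/2$.

\emph{Step 2: the choice of $V$.} Choose $c\in(0,\delta]$ with
$c\log(e/c)\le\delta^2/2$. There are at most $e^{\delta^2|U|/2}$ sets $S$ with
$|S|\le c|U|$. Since $|U|\ge s\ge s_0$, we may assume that $|U|$ is large.
By \eqref{conc} and the union bound, a uniformly random set $V\subset U$
satisfies, with positive probability, both $|V|\ge|U|/4$ and
$$
\operatorname{dist}(2\cdot\one_V-1,\mathcal{G}_S)\le\delta|U|
\quad\text{for all }S\text{ with }|S|\le c|U|.
$$
Fix such a set $V$.

\emph{Step 3: testing \eqref{approx}.} Suppose that $w\ge0$ satisfies
\eqref{approx} and is supported in a set $S$ with $|S|\le c|U|$. Take
$\chi\in\mathcal{G}_S$ that differs from $2\cdot\one_V-1$ in at most $\delta|U|$
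coordinates. Then
\begin{equation}\label{corr}
\langle\one_V,\widetilde\chi\rangle\ge|V|-3\delta|U|,\qquad
\langle w,\widetilde\chi\rangle=0.
\end{equation}
For every function $v$ on $U$ we have
$\Delta^{-1}\sum_e\sigma^\pm(e)v(e)=\langle v,d^\pm\rangle$. Multiplying the two
sides of \eqref{approx} by $\sigma^\pm(e)/\Delta$ and summing over $e$, we get
$$
\langle\one_V-w,d^+\rangle\le\varepsilon\langle\one_V+\delta,d^+\rangle,\qquad
\langle w-\one_V,d^-\rangle\le\varepsilon\langle\one_V+\delta,d^-\rangle.
$$
We add these inequalities and substitute $d^\pm=1\pm\theta\widetilde\chi+r^\pm$.
By \eqref{approx} we have $0\le w\le3s$, so $|\one_V-w|\le3s$. By \eqref{good}, the
terms containing $r^\pm$ contribute at most $8(3s+2)|U|s^{-2}\le40|U|/s$.
Together with \eqref{corr} this gives
$$
2\theta\bigl(|V|-3\delta|U|\bigr)\le2\varepsilon\bigl(|V|+\delta|U|\bigr)+40|U|/s.
$$
If $s_0\ge20/\delta$, division by $2\theta$ yields
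$(1-\varepsilon_0)|V|\le5\delta|U|$. This means $|V|\le|U|/5$, contrary to the
choice of $V$.
\end{proof}

\section{Discretization under the Nikolskii-type inequality assumption}

The system $(U_{k,n},E_{k,n})$, with $s=2^k$, is $\theta$-spread when $n$ is of
order $\theta^2s+\log s$. But then $\log|U_{k,n}|$ is at least of order
$\theta^2s\log s$, and the factor $\log s$ would cost $\log\log N$ in Theorem A.
We reduce this loss by taking a product of systems whose parameters $k$ grow
like a tower.

\begin{lemma}\label{L-tower}
Let $r>2$, $\theta\in(0,1]$, $k\in\mathbb{N}$, $s:=2^k$ and $J:=\log^*k+2$.
For every $Z$ with
$$
\log_2Z\ge2J\theta^2s+k(5k+2)
$$
there is a $\theta$-spread $s$-uniform system $(U,E)$ with $Z/2<|U|\le Z$ and
$|E|\le|U|^2$, whose incidence matrix $K$ satisfies $\nu_r(K)\le C(r)^J$.
\end{lemma}

\begin{proof}
Write $k=k_1+\ldots+k_l$ with $k_1=1$ and $1\le k_{i+1}\le2^{k_i}$, taking
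$k_{i+1}=2^{k_i}$ at every step except possibly the last one. Then
$l\le\min\{J,k\}$. Put
$$
s_i:=2^{k_i+\ldots+k_l},\qquad n_i:=\lceil2\theta^2s_i\rceil+5k.
$$
Let $U:=\prod_{i\le l}U_{k_i,n_i}$, and let the edges be the products
$e_1\times\ldots\times e_l$ with $e_i\in E_{k_i,n_i}$. This system is
$s$-uniform and $|E|\le|U|^2$. Its incidence matrix is a tensor product, so the
bound on $\nu_r$ follows from Lemma \ref{L-rank}.

Let $e,e'$ be independent uniformly random edges through a given point. If
$e_i\ne e_i'$ for all $i$, then $|e\cap e'|=1$. If $i$ is the first index with
$e_i=e_i'$, then $|e\cap e'|\le s_i$, and this event has probability at most
$2^{-n_i}$. Therefore
$$
\mathbb{E}(1+\theta^2)^{|e\cap e'|-1}\le1+\sum_{i\le l}2^{-n_i}\exp(\theta^2s_i)
\le1+k2^{-5k}\le1+s^{-4}.
$$

We have $k_1s_1=s$, and $k_is_i\le2^{k_{i-1}}s_i=s_{i-1}\le s$ for $i\ge2$. Hence
$$
\log_2|U|=\sum_{i\le l}k_i(n_i+1)\le2J\theta^2s+k(5k+2)\le\log_2Z.
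$$
Since $k_1=1$, increasing $n_1$ by one doubles $|U|$, and it preserves all the
other properties. We repeat this until $|U|>Z/2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Constants may depend on $p,q,M,\varepsilon_0$, and all asymptotic statements are
uniform in the given range of $\varepsilon$. Put
$$
r:=\frac{2+q}2,\quad\theta:=\frac{\varepsilon}{\varepsilon_0},\quad
\alpha:=1-M^{-q},\quad n:=\lfloor N/2\rfloor,
$$
and let $\delta$ be as in Theorem \ref{T-spread}.

\emph{Step 1: the set system.} Let $s=2^k$ be the largest power of two with
$$
s\le\frac{\log_2N}{16\,\theta^2\log^*N}.
$$
Then $s\le(\log N)^C$ and $\theta s\ge\theta^2s\to\infty$. For large $N$ we
have $J=\log^*k+2\le2\log^*N$, and so
$2J\theta^2s+k(5k+2)\le\frac12\log_2N$. Put
$$
\kappa:=2C(r)^J,\qquad Z:=\frac{\alpha\delta s\,n^{p/q}}{4(4\kappa)^p}.
$$
Since $\kappa=N^{o(1)}$, we have $Z=N^{p/q+o(1)}\ge\sqrt N$. Take $(U,E)$ from
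Lemma \ref{L-tower} and $V\subset U$ from Theorem \ref{T-spread}. Let
$a_u,x_e\in\mathbb{R}^n$ be given by Lemma \ref{L-compress}. Then
\begin{equation}\label{noise}
|\langle a_u,x_e\rangle-\one_e(u)|\le\beta,\qquad\text{where }\beta=N^{-1/r+o(1)}.
\end{equation}
Because $r<q$, the quantity $\beta s+\beta^p|U|$ is bounded by a negative power
of $N$. In particular,
\begin{equation}\label{small}
\beta s+\beta^p|U|=o(\varepsilon).
\end{equation}

\emph{Step 2: the space.} Let $\Omega:=\{1,\ldots,N\}\sqcup U\sqcup\{*\}$. Give
each of the points $1,\ldots,N$ the mass $M^{-q}/N$, give $u\in U$ the mass
$\alpha\one_V(u)/|U|$, and put the remaining mass at $*$. For a function $f$
on $\Omega$ define $Df\in\mathbb{R}^n$ by
$(Df)_i:=\frac12(f(2i-1)-f(2i))$, and let
$$
L:=\{f\colon f(*)=0\text{ and }f(u)=\langle a_u,Df\rangle\text{ for all }u\in U\}.
$$
The values $f(1),\ldots,f(N)$ are arbitrary and determine $f$, so $\dim L=N$.
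By H\"older's inequality, $|f(u)|\le\|Df\|_{\ell_q}$ for $u\in U$. Consequently
$$
\|f\|_\infty^q\le\sum_{i=1}^N|f(i)|^q\le M^qN\|f\|_q^q\quad\forall f\in L,
$$
which is \eqref{nik}.

\emph{Step 3: test functions.} For $e\in E$ define $f_e,g_e\in L$ by
$$
f_e(2i-1)=-f_e(2i)=g_e(2i-1)=g_e(2i)=(x_e)_i,\quad i\le n,
$$
with $f_e(N)=g_e(N)=0$ if $N$ is odd. Then $|f_e|=|g_e|$ outside $U$. On $U$ we
have $g_e=0$ and $f_e(u)=\langle a_u,x_e\rangle$. Also,
$\|g_e\|_p^p\le(4\kappa)^pn^{-p/q}\le\alpha\delta s/(4|U|)$.

Suppose that \eqref{discr} holds. For $u\in U$ put
$$
w(u):=\frac{|U|}{\alpha}\sum_{j\colon X_j=u}\lambda_j.
$$
We apply \eqref{discr} to $f_e$ and to $g_e$ and subtract. The contributions of
the points outside $U$ cancel, both in the sums and in the integrals. This gives
\begin{equation}\label{diff}
\Bigl|\sum_{u\in U}\bigl(w(u)-\one_V(u)\bigr)|f_e(u)|^p\Bigr|
\le\varepsilon\Bigl(\sum_{u\in V}|f_e(u)|^p+\frac{\delta s}2\Bigr).
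\end{equation}
By \eqref{noise},
\begin{equation}\label{power}
\bigl||f_e(u)|^p-\one_e(u)\bigr|\le C\beta\one_e(u)+\beta^p\quad\forall u\in U.
\end{equation}
For large $N$ it follows from \eqref{small} that $|f_e|^p\ge1/2$ on $e$ and
$\sum_{u\in V}|f_e(u)|^p\le2s$. Hence \eqref{diff} gives $w(e)\le10s$ for every
edge $e$. Averaging over the edges, we get $w(U)\le10|U|$.

By these two bounds and \eqref{power}, replacing $|f_e|^p$ by $\one_e$ changes
each side of \eqref{diff} by at most $C(\beta s+\beta^p|U|)=o(\varepsilon)$.
Therefore $w$ satisfies \eqref{approx}. Theorem \ref{T-spread} now gives
$$
m\ge c|U|\ge c\,s\,\kappa^{-p}N^{p/q}\ge C^{-\log^*N}\varepsilon^{-2}N^{p/q}\log N.
$$
The theorem is proved.
\end{proof}

\section{Discretization under the $p$-convexity assumption}

The factor $C^{\log^*N}$ comes from the product in Lemma \ref{L-tower}. For
$p$-convex norms it is enough to approximate the incidence matrix with a fixed
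small error, and this can be done for a single system of the right size.

For a matrix $\Phi$ on $U\times E$, let $\gamma_2(\Phi)$ be the least $\Gamma$
such that $\Phi(u,e)=\langle a_u,x_e\rangle$ for some Euclidean vectors with
$|a_u|\le1$ and $|x_e|\le\Gamma$. It is well known that $\gamma_2$ is a norm and
is submultiplicative for the entrywise product. A matrix of the form
$\one\{h(u)=h'(e)\}$ has $\gamma_2\le1$.

\begin{lemma}\label{L-code}
Let $p>2$. There are constants $c>0$, $\Gamma\ge1$ and $\eta\in(0,1)$, depending
only on $p$, with
\begin{equation}\label{gap}
(2\Gamma)^2\eta^{p-2}<1
\end{equation}
and with the following property. For every sufficiently large $H$ and every
$\theta\in[(\log H)^{-1/(p-2)},1]$ there is a $\theta$-spread $s$-uniform system
$(U,E)$ with
$$
|U|\le\sqrt H,\qquad c\,\theta^{-2}\log H\le s\le\theta^{-2}\log H,
$$
and there is a matrix $\Phi$ on $U\times E$ such that
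\begin{equation}\label{kernel}
\gamma_2(\Phi)\le\Gamma,\qquad\Phi(u,e)=1\text{ if }u\in e,\qquad
|\Phi(u,e)|\le\eta\text{ if }u\notin e.
\end{equation}
\end{lemma}

The proof is given in Appendix A.

\begin{lemma}\label{L-interp}
Suppose that \eqref{gap} and \eqref{kernel} hold for a system $(U,E)$. There is a
norm $\|\cdot\|_*$ on $\mathbb{R}^U$ that satisfies Clarkson's inequality
\begin{equation}\label{clarkson}
\Bigl\|\frac{f+g}2\Bigr\|_*^p+\Bigl\|\frac{f-g}2\Bigr\|_*^p
\le\frac{\|f\|_*^p+\|g\|_*^p}2,
\end{equation}
such that $\|f\|_{\ell_\infty}\le\|f\|_*$ for all $f$ and
$\|\one_e\|_*\le\kappa:=\kappa(p,\Gamma,\eta)$ for all $e\in E$.
\end{lemma}

\begin{proof}
Write $\Phi(u,e)=\langle a_u,x_e\rangle$ with $|a_u|\le1$ and $|x_e|\le\Gamma$.
In a complexified Hilbert sum consider the vectors
$$
A_u:=2^{-1/2}\one_{\{u\}}\oplus\bigoplus_{t\ge1}2^{-(t+1)/2}a_u^{\otimes t},
\qquad|A_u|\le1.
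$$
The map $\xi\mapsto(\langle\xi,A_u\rangle)_{u\in U}$ is onto $\mathbb{C}^U$. Let
$Y_0$ be $\mathbb{C}^U$ with the quotient norm, which is a Hilbert norm
dominating $\|\cdot\|_{\ell_\infty}$. For $\varphi:=\Phi(\cdot,e)$ and $t\ge1$, the
choice $\xi=2^{(t+1)/2}x_e^{\otimes t}$ gives $\|\varphi^t\|_{Y_0}\le(2\Gamma)^t$.

Let $Y_1:=\ell_\infty(U)$, and let $\|\cdot\|_*$ be the norm of the complex
interpolation space $Y:=[Y_0,Y_1]_{1-2/p}$, restricted to real functions. By the
basic properties of the complex method (see \cite[Chapters 4 and 5]{BL}),
$$
\|f\|_{\ell_\infty}\le\|f\|_*\le\|f\|_{Y_0}^{2/p}\|f\|_{\ell_\infty}^{1-2/p},
$$
and $[\ell_2^2(Y_0),\ell_\infty^2(Y_1)]_{1-2/p}=\ell_p^2(Y)$ isometrically.
The operator $(f,g)\mapsto(\frac{f+g}2,\frac{f-g}2)$ has norm $2^{-1/2}$ on
$\ell_2^2(Y_0)$ and norm at most $1$ on $\ell_\infty^2(Y_1)$. Its norm on
$\ell_p^2(Y)$ is therefore at most $2^{-1/p}$, which is \eqref{clarkson}.

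By \eqref{kernel}, we have $\one_e=\varphi+\sum_{t\ge1}(\varphi^{t+1}-\varphi^t)$ and
$\|\varphi^{t+1}-\varphi^t\|_{\ell_\infty}\le2\eta^t$. Hence
$$
\|\one_e\|_*\le(2\Gamma)^{2/p}\Bigl(1+2\sum_{t\ge1}
\bigl[(2\Gamma)^2\eta^{p-2}\bigr]^{t/p}\Bigr),
$$
and the series converges by \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $\theta:=\varepsilon/\varepsilon_0$, let $\delta$ be as in Theorem
\ref{T-spread}, and take the system from Lemma \ref{L-code}. Then
$\theta s\ge c\log H\to\infty$. Let $\kappa$ be the constant from Lemma
\ref{L-interp}, and put $Z:=\delta sH/\kappa^p$. For large $H$ we have
$\sqrt H\le Z\le H^2$.

We replace the system by a disjoint union of copies of it, so that
$Z/2\le|U|\le Z$. The new system is still $\theta$-spread. The block-diagonal
extension of $\Phi$ still satisfies \eqref{kernel}, since different copies can
be represented in orthogonal subspaces. Take $V$ from Theorem \ref{T-spread}
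and $\|\cdot\|_*$ from Lemma \ref{L-interp}.

Let $\Omega:=U\sqcup\{*\}$. Give $u\in U$ the mass $\one_V(u)/|U|$, and put the
remaining mass at $*$. Let $L$ consist of all functions vanishing at $*$, with
the norm
$$
\|f\|^p:=\|f\|_p^p+H^{-1}\|f\|_*^p.
$$
Then $\dim L\le H^2$ and \eqref{conv-hyp} holds. Both summands satisfy Clarkson's
inequality, so $\|\cdot\|$ does too. If $\rho:=\max\{\|f\|,\|g\|\}\in(0,1]$, it
follows that
$$
\Bigl\|\frac{f+g}2\Bigr\|\le\bigl(\rho^p-2^{-p}\|f-g\|^p\bigr)^{1/p}
\le\rho-\frac{2^{-p}}p\|f-g\|^p.
$$
So the norm is $p$-convex with constant $2^{-p}/p$.

Suppose that \eqref{conv-discr} holds, and put
$w(u):=|U|\sum_{j\colon X_j=u}\lambda_j$. Taking $f=\one_e$, we get
$$
\bigl|w(e)-|e\cap V|\bigr|\le\varepsilon\bigl(|e\cap V|+|U|\kappa^p/H\bigr)
\le\varepsilon\bigl(|e\cap V|+\delta s\bigr).
$$
By Theorem \ref{T-spread}, $m\ge c|U|\ge c\,\varepsilon^{-2}H\log H$.
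\end{proof}

\section{Appendix A: the proof of Lemma \ref{L-code}}

\emph{Parameters.} Choose an integer $h$ so large that
$$
\Gamma:=4\cdot3^h,\qquad\eta:=8\cdot2^{-h(h+1)/2}
$$
satisfy \eqref{gap}. Put $D:=\lceil2/(p-2)\rceil+2$, and fix $R=2^k$ with
$(D+1)/R\le\eta/2$. These numbers depend only on $p$. Let $Q=R^d$ be the largest
power of $R$ with
$$
k(D+1)\frac QR\log Q\le\frac13\log H.
$$
For large $H$ we have $d\ge2$, and $Q\log Q$ is of order $\log H$. Put
$$
\Delta:=Q^{Q/R^2},\qquad s:=\Bigl\lfloor\frac{\log\Delta}{2\theta^2}\Bigr\rfloor.
$$
Then $H^c\le\Delta\le H$, so $s$ lies in the required range. For large $H$ we
also have $s\le(\log H)^{D-1}\le Q^D$ and $s^4\le\sqrt\Delta$.

\emph{The system.} Consider the polynomials
$$
x(T)=\sum_{j=1}^D\sum_{l=0}^{d-1}(c_jT^j)^{R^l},\qquad c_1,\ldots,c_D\in\F_Q.
$$
The exponents $jR^l$ are distinct because $D<R$, so these are $Q^D$ distinct
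polynomials. Their degrees are at most $DQ/R$. Their values on $\F_Q$ are traces
from $\F_Q$ to $\F_R$, and so lie in $\F_R$. Let $\mathcal{X}$ consist of any
$s$ of them.

Let $\mathcal{P}$ be the space of polynomials over $\F_Q$ of degree less than
$(D+1)Q/R$, and put $U:=\mathcal{X}\times\mathcal{P}^k$. Then
$|U|\le sH^{1/3}\le\sqrt H$. For a polynomial $a\in\F_Q[T]$ of degree less than $Q/R^2$ and
for $b=(b_0,\ldots,b_{k-1})\in\mathcal{P}^k$, define the edge
$$
e_{a,b}:=\bigl\{\bigl(x,\,(b_i+xa^{2^i})_{i=0}^{k-1}\bigr)\colon x\in\mathcal{X}\bigr\}.
$$
It is a subset of $U$, because $\deg a^{2^i}<Q/R$ for $i<k$. Every point lies in
exactly $\Delta$ edges, one for each $a$.

If $e_{a,b}$ and $e_{a',b'}$ share two points, with first coordinates $x\ne x'$,
then the coordinate $i=0$ gives $(x-x')(a-a')=0$. Hence $a=a'$ and $b=b'$. So
distinct edges share at most one point. The system is $\theta$-spread, since
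$$
\frac1{\Delta^2}\sum_{e,e'\ni u}(1+\theta^2)^{|e\cap e'|-1}
\le1+\frac{\exp(\theta^2s)}{\Delta}\le1+\Delta^{-1/2}\le1+s^{-4}.
$$

\emph{The matrix.} For $u=(x,y)$ and $e=e_{a,b}$ put
$z_i:=y_i-b_i-xa^{2^i}\in\mathcal{P}$. Thus $u\in e$ if and only if
$z=(z_0,\ldots,z_{k-1})=0$. For $\tau\in\F_Q$, $v\in\mathcal{P}^k$ and
$\omega\in\F_R$ define
$$
\Lambda_{\tau,\omega}(v):=\sum_{i=0}^{k-1}\bigl(\omega\,v_i(\tau)\bigr)^{2^{k-1-i}}.
$$
This expression is additive both in $v$ and in $\omega$. Let $G_\tau(u,e)$ be
the proportion of those $\omega\in\F_R$ for which $\Lambda_{\tau,\omega}(z)=0$.

If $z(\tau)=0$, then $G_\tau(u,e)=1$. Otherwise
$\omega\mapsto\Lambda_{\tau,\omega}(z)$ is a nonzero polynomial of degree at most
$R/2$. Its zeros in $\F_R$ form a proper $\F_2$-subspace, so $G_\tau(u,e)=2^{-j}$
for some integer $j\ge1$.

Let $\operatorname{tr}\colon\F_R\to\F_2$ be the trace. Since $x(\tau)\in\F_R$, we have
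$$
\Lambda_{\tau,\omega}(z)=\Lambda_{\tau,\omega}(y)-\Lambda_{\tau,\omega}(b)
-\operatorname{tr}\bigl(\omega x(\tau)\bigr)\,a(\tau)^{R/2}.
$$
Therefore
$$
\one\{\Lambda_{\tau,\omega}(z)=0\}=\sum_{t\in\F_2}
\one\Bigl\{\bigl(\operatorname{tr}(\omega x(\tau)),\,\Lambda_{\tau,\omega}(y)\bigr)
=\bigl(t,\,\Lambda_{\tau,\omega}(b)+t\,a(\tau)^{R/2}\bigr)\Bigr\}.
$$
In each summand the left pair depends only on $u$ and the right pair only on
$e$. Averaging over $\omega$, we get $\gamma_2(G_\tau)\le2$.

Finally, put
$$
\psi(t):=\prod_{j=1}^h\frac{t-2^{-j}}{1-2^{-j}},\qquad
\Phi(u,e):=\frac1Q\sum_{\tau\in\F_Q}\psi\bigl(G_\tau(u,e)\bigr).
$$
Since $\prod_{j\ge1}(1-2^{-j})\ge1/4$, we have
$\gamma_2(\Phi)\le4\cdot3^h=\Gamma$. If $u\in e$, then $\Phi(u,e)=\psi(1)=1$.

Suppose that $u\notin e$. Some $z_i$ is then a nonzero polynomial of degree less
than $(D+1)Q/R$, so $z(\tau)=0$ for at most $\eta Q/2$ values of $\tau$. For all
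other $\tau$ we have $G_\tau(u,e)=2^{-j}$ with $j\ge1$. Now $\psi(2^{-j})=0$ for
$j\le h$, and $|\psi(2^{-j})|\le4\cdot2^{-h(h+1)/2}=\eta/2$ for $j>h$. Hence
$|\Phi(u,e)|\le\eta$, and the lemma is proved. \qed

\begin{thebibliography}{99}

\bibitem{BL} J.~Bergh, J.~L\"ofstr\"om, \emph{Interpolation spaces. An
introduction}, Springer, 1976.

\bibitem{DK1} F.~Dai, E.~Kosov, Linear-size simultaneous equal-weight sampling
discretization in $L_p$ for $0<p\le2$, arXiv:2612.13781.

\bibitem{DK2} F.~Dai, E.~Kosov, Equal-weight sampling discretization of $L_p$
norms for $p>2$, arXiv:2612.13782.

\bibitem{DKM} F.~Dai, E.~Kosov, N.~Murasko, Empirical approximation of $L_p$
norms for $p\in(2,\infty)$, arXiv:2611.08896.

\bibitem{DKT} F.~Dai, E.~Kosov, V.~Temlyakov, A survey of sampling
discretization of integral and uniform norms, arXiv:2603.02459.

\bibitem{DT} F.~Dai, V.~Temlyakov, Sampling discretization of integral norms and
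its application, Proc. Steklov Inst. Math. 319 (2022).

\bibitem{Kos} E.~Kosov, Marcinkiewicz-type discretization of $L^p$-norms under
the Nikolskii-type inequality assumption, J. Math. Anal. Appl. 504 (2021), 125358.

\bibitem{LT} I.~Limonova, V.~Temlyakov, On sampling discretization in $L_2$,
J. Math. Anal. Appl. 515 (2022), 126457.

\bibitem{MSS} A.~Marcus, D.~Spielman, N.~Srivastava, Interlacing families II:
Mixed characteristic polynomials and the Kadison--Singer problem, Ann. of Math.
182 (2015), 327--350.

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in
\emph{Surveys in Combinatorics}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun, I.~Zadik, A second moment proof
of the spread lemma, arXiv:2209.11347.

\bibitem{Pis1} G.~Pisier, Some applications of the complex interpolation method
to Banach lattices, J. Analyse Math. 35 (1979), 264--281.

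\bibitem{Pis2} G.~Pisier, Remarques sur un r\'esultat non publi\'e de B.~Maurey,
S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique, Exp.~V.

\bibitem{Ran} H.~Randriambololona, Asymptotically good binary linear codes with
asymptotically good self-intersection spans, IEEE Trans. Inform. Theory 59
(2013), 3038--3045.

\end{thebibliography}

\end{document}
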